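# A short proof of optimality and error bounds for symmetry tests on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastasiou, Ley and Loizidou constructed tests for symmetry on the $d$-torus about a known or unknown centre. They gave the limit laws of these tests, their local asymptotic maximin optimality, and error bounds for the chi-square approximation. We give one short proof of these results, based on a deterministic plug-in inequality, an expansion of a logarithm, and Lindeberg's replacement. For a known centre the error bound improves from $O(n^{-1/2})$ to an explicit $O(n^{-1})$. For an unknown centre the proof also closes a gap in the original derivation of the rate $n^{-1/2}$.

## 1. Previous results and what is new

The main result of Anastasiou, Ley and Loizidou [1] consists of four theorems, numbered here as in the arXiv version.

- Theorems 3.1 (known centre) and 4.3 (unknown centre) give the limit laws of the test statistic $Q$, under the null and under local alternatives, and maximin optimality.
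- Theorems 3.2 and 4.4 bound $|Eh(Q)-Eh(\chi^2_d)|$ for $h\in C_b^6$. Lemmas 3.1 and 4.2 are then used to conclude that these bounds are $O(n^{-1/2})$.

For $d=1$ the asymptotic statements are due to [2, 3]. To my knowledge, the proof in [1] is the only one of the general result. The later paper [4] also takes the Le Cam route, for a different skewing mechanism.

With a known centre, $Q$ is a function of Hotelling's $T^2$, so the literature on $T^2$ applies. Conditioning on the data up to signs goes back to Eaton and Efron [6]; see also [7]. Li, Pan and Zhou [8] combine it with Lindeberg's method [11] to bound Kolmogorov distances. Liu, Shao, Shi and Xu [9] obtain an $O(n^{-1/2})$ Kolmogorov bound by Stein's method, and Fujikoshi [10] gives an asymptotic expansion. These results do not cover an estimated centre.

**The new contribution is the proof.** It treats both tests together and makes the following replacements.

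| In [1] | Here |
|---|---|
| Discretised estimators, Kreiss's lemma, and two consistency propositions | One deterministic inequality (Lemma 1) |
| Quadratic mean differentiability of products, the seven Garel–Hallin conditions, and quoted Le Cam optimality theory | An expansion of $\log(1+x)$ and the Neyman–Pearson inequality (§4) |
| The Stein-method bound of Gaunt and Reinert [5] | A direct Taylor estimate (Lemma 2) |
| Three lemmas on moments of inverse random matrices, proved by cofactor expansions | Not needed, because $Q$ is the squared length of a projection |

No result of [1] or [5] is used. Besides elementary probability, the only outside tool is Morrey's inequality, stated in §6. The ideas in §§3–4 are classical: Neyman's orthogonalisation [12], Le Cam's change of measure, and Wald's averaging over a sphere (see [13]). We prove what we need from them.

There are three by-products.

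1. The estimator of the centre need not be discretised.
2. The known-centre error is $O(1/n)$ with an explicit constant, and four derivatives of $h$ suffice.
3. The unknown-centre rate gets a valid proof. An expectation bounded in [1, Lemma 4.2(iii)] can in fact be infinite (§7).

## 2. Setting and theorem

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^d$, with points represented in $[-\pi,\pi)^d$, and put $s(x)=(\sin x_1,\dots,\sin x_d)^\top$. We write $D$ for the Jacobian and $|\cdot|$ for the Euclidean norm of a vector, a matrix, or a list of these.

Let $g$ be a positive even $C^1$ density on $\mathbb T$. The observations $\theta_1,\dots,\theta_n$ are i.i.d. with density
$$g(\theta-\mu)\,\{1+\lambda\cdot s(\theta-\mu)\},$$
and we test $\lambda=0$. Fix $\mu$ and put $X_i=\theta_i-\mu$. The symbols $P$ and $E$ refer to the null law, under which the $X_i$ have density $g$. For a function $F$ on $\mathbb T$, write $EF=EF(X_1)$ and
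$$\overline F(u)=\frac1n\sum_{i=1}^nF(X_i-u).$$

**Unknown centre.** Choose a positive even $C^1$ working density $f$, and put $\phi=-\nabla\log f$. Assume that $\phi$ is Lipschitz and that $D\phi$ is bounded and almost everywhere continuous. This is the assumption "$C^2$ a.e." as it is used in [1], where $D\phi$ is bounded and integrated by parts.

Let $\hat\mu$ be any estimator such that $t=\hat\mu-\mu=O_P(n^{-1/2})$. The statistic of [1] is defined by
$$\hat B=\overline{Ds}(t)\,\overline{D\phi}(t)^{-1},\qquad Y_i=s(X_i-t)-\hat B\,\phi(X_i-t),$$
$$\bar Y=\frac1n\sum_i Y_i,\qquad \hat V=\frac1n\sum_i Y_iY_i^\top,\qquad Q=n\,\bar Y^\top\hat V^{-1}\bar Y .$$
The corresponding population quantities are
$$B=(EDs)(ED\phi)^{-1},\qquad \psi=s-B\phi,\qquad V=E\psi\psi^\top,\qquad M=E\psi s^\top,$$
$$W=\sqrt n\,V^{-1/2}\,\overline\psi(0),\qquad Q^\circ=|W|^2,\qquad \kappa=E|V^{-1/2}\psi|^4 .$$
As in [1], whose statements contain their inverses, $ED\phi$ and $V$ are taken to be invertible. The function $\psi$ is odd, and the choice of $B$ gives
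$$ED\psi=0.\tag{1}$$

**Known centre.** Use the same definitions with $\phi=0$, $\hat B=B=0$ and $t=0$. Then $\psi=s$, and $V=M=Ess^\top$ is positive definite.

A singular sample matrix is inverted in the Moore–Penrose sense. In both cases, $Q$ is the squared length of the projection of $(1,\dots,1)\in\mathbb R^n$ onto the column space of the matrix with rows $Y_i^\top$. Hence
$$0\le Q\le n.\tag{2}$$

The test rejects when $Q>q$, the upper $\alpha$-quantile of $\chi^2_d$. Let $P_n^{\nu,\tau}$ and $E_n^{\nu,\tau}$ refer to centre $\mu+\nu/\sqrt n$ and skewness $\lambda=\tau/\sqrt n$. When the centre is known, $\nu=0$ throughout. With $\|\cdot\|$ the supremum norm, put
$$[h]=\max_{1\le k\le4}\|h^{(k)}\|,\qquad \Delta_h=|Eh(Q)-Eh(\chi_d^2)|.$$

**Theorem.**

**(A) Limit laws.** *If $(\nu_n,\tau_n)\to(\nu,\tau)$, then under $P_n^{\nu_n,\tau_n}$,*
$$Q\Rightarrow\chi^2_d\big(\tau^\top M^\top V^{-1}M\tau\big).$$
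*In particular, $Q\Rightarrow\chi_d^2$ under the null. If the centre is known, or if $g=f$, then $M=V$.*

**(B) Local asymptotic maximin optimality.** *Suppose that the centre is known and $g$ is arbitrary, or that it is unknown and $g=f$. Let $r>0$. Let $K$ be any compact subset of $\{(\nu,\tau):\tau^\top V\tau\ge r^2\}$ that contains $\{(-B^\top\tau,\tau):\tau^\top V\tau=r^2\}$. Then all tests $T_n$ with $\limsup_n ET_n\le\alpha$ satisfy*
$$\limsup_n\ \inf_K E_n^{\nu,\tau}T_n\ \le\ P\big(\chi_d^2(r^2)>q\big)\ =\ \lim_n\ \inf_K P_n^{\nu,\tau}(Q>q).$$

**(C) Error bound, known centre.** *For every $n$,*
$$\Delta_h\le 92\,d\,\kappa\,[h]/n .$$

**(D) Error bound, unknown centre.** *If $D\phi$ is Lipschitz, there is a constant $C=C(f,g)$ such that, for every $n$ and every estimator,*
$$\Delta_h\le C\,(\|h\|+[h])\,\frac{1+nE|t|^2}{\sqrt n}.$$
*This is $O(n^{-1/2})$ under the assumption $E|t|^2=O(1/n)$ of [1].*

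Parts (A) and (B) contain Theorems 3.1 and 4.3 of [1]. The noncentrality is printed there without the transpose on the first factor $M$. The displayed inequalities of Theorems 3.2 and 4.4 are recovered in §7.

The Lipschitz condition in (D) is stronger than "$C^2$ a.e.", but weaker than what [1] uses for its error bound. The statement of Theorem 4.4 contains $\nabla_\mu Q$, which involves third derivatives of $f$, and its proof takes this gradient to be continuous. We use the Lipschitz condition only in (D). We also show in §7 that boundedness of $h$ cannot be dropped from (D).

Below, $C$ denotes constants that do not depend on $n$, the sample, $t$ or $h$.

## 3. A deterministic plug-in inequality

Let $F=(Ds,D\phi,\psi\psi^\top)$, and put
$$\eta=\sup_{|u|\le|t|}|\overline F(u)-EF|,\qquad \sigma=|\overline s(0)|+|\overline\phi(0)|.$$

**Lemma 1.** *There is a constant $\delta>0$ such that, for every sample and every $t$ with $\eta\le\delta$,*
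$$|Q-Q^\circ|\le Cn\,\eta\,(\sigma+|t|)(\sigma+\eta|t|).$$

*Proof.* Matrix inversion is Lipschitz near an invertible matrix, so $|\hat B-B|\le C\eta$ when $\delta$ is small. We have
$$Y_i=\psi(X_i-t)-(\hat B-B)\phi(X_i-t),$$
and $\psi$ and $\phi$ are bounded. Thus $|\hat V-V|\le C\eta$, and $|\hat V^{-1}-V^{-1}|\le C\eta$ after decreasing $\delta$ if necessary.

Next, $|\overline\psi(t)-\overline\psi(0)|\le C\eta|t|$. This is trivial for a known centre. Otherwise, the Lipschitz function $\overline\psi$ has derivative $-\overline{D\psi}(u)$ for almost every $u$, and by (1) this has norm at most $C\eta$ on the ball $|u|\le|t|$.

Also $|\overline\phi(t)|\le\sigma+C|t|$. So, with $y=\overline\psi(0)$,
$$|y|\le C\sigma,\qquad|\bar Y-y|\le C\eta(\sigma+|t|),\qquad |\bar Y+y|\le C(\sigma+\eta|t|).$$
Insert these bounds into the identity
$$(Q-Q^\circ)/n=(\bar Y-y)^\top\hat V^{-1}(\bar Y+y)+y^\top(\hat V^{-1}-V^{-1})y.\qquad\square$$

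To apply the lemma, let $\omega_c(x)=\sup_{|u|<c}|F(x-u)-F(x)|$. On the event $|t|<c$,
$$\eta\le|\overline F(0)-EF|+\overline{\omega_c}(0).$$
The right side tends to $E\omega_c$ by the law of large numbers, and $E\omega_c\to0$ as $c\to0$ by dominated convergence. So $\eta=o_P(1)$. Since $s$ and $\phi$ are odd, they have mean zero, and $\sigma+|t|=O_P(n^{-1/2})$. Lemma 1 therefore gives
$$Q-Q^\circ=o_P(1).\tag{3}$$

## 4. Proof of (A) and (B)

**The likelihood ratio.** Put $\phi_g=-\nabla\log g$. Under $P_n^{\nu_n,\tau_n}$, write the density of $X_i$ as $g\,(1+a_n/\sqrt n)$, so that $Ea_n=0$. Since $g$ is positive and $C^1$ on a compact space,
$$a_n\to a:=\nu\cdot\phi_g+\tau\cdot s\quad\text{uniformly.}$$
Consequently the likelihood ratio $L_n=\prod_i(1+a_n(X_i)/\sqrt n)$ satisfies
$$\log L_n=\sqrt n\,\overline{a_n}(0)-\tfrac12\overline{a_n^2}(0)+O(n^{-1/2})=\sqrt n\,\overline a(0)-\tfrac12Ea^2+o_P(1).$$
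Here we used that $\sqrt n\,(\overline{a_n}-\overline a)(0)$ has second moment $E(a_n-a)^2\to0$.

Let $L_n^*=\exp\{\sqrt n\,\overline a(0)-Ea^2/2\}$. Both
$$EL_n^2=(1+Ea_n^2/n)^n\quad\text{and}\quad E(L_n^*)^2\le(Ee^{2a/\sqrt n})^n\le(1+C/n)^n$$
are bounded in $n$. The difference $L_n-L_n^*$ thus tends to $0$ in probability and is bounded in $L^2$, so
$$E|L_n-L_n^*|\to0.\tag{4}$$

**Proof of (A).** For an unknown centre, integration by parts and (1) give $E\psi\phi_g^\top=ED\psi=0$. For a known centre, $\nu=0$. In both cases $E\psi a=M\tau$. If $g=f$, the same identity gives $M=E\psi(\psi+B\phi)^\top=V$.

By the central limit theorem, $(W,\sqrt n\,\overline a(0))$ converges under $P$ to a centred Gaussian pair $(Z,G)$. It has $Z\sim N(0,I)$, $EG^2=Ea^2$ and $E[ZG]=V^{-1/2}M\tau$. For bounded continuous $k$, (3), (4) and the uniform integrability of $L_n^*$ give
$$E_n^{\nu_n,\tau_n}k(Q)\to E\big[k(|Z|^2)\,e^{G-EG^2/2}\big]=Ek\big(|Z+V^{-1/2}M\tau|^2\big).$$
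The equality holds because this Gaussian tilt shifts the mean of $Z$ by $E[ZG]$. This proves (A). The same argument applies to $Q^\circ$. $\square$

**Proof of (B).** Write $p=P(\chi^2_d(r^2)>q)$. Part (A) holds along every convergent sequence, so the power converges uniformly on $K$. Noncentral chi-square tails increase with the noncentrality, which gives the equality in (B).

For the inequality, let $v$ be uniform on the sphere $|v|=r$, and take $\tau=V^{-1/2}v$ and $\nu=-B^\top\tau$. Then $(\nu,\tau)\in K$ and $a=\tau\cdot\psi$, so $L_n^*=e^{v\cdot W-r^2/2}$. The average of $L_n^*$ over $v$ is $\Lambda(|W|)$, where
$$\Lambda(x)=e^{-r^2/2}\operatorname{avg}_v\cosh(xv_1)$$
is increasing on $[0,\infty)$. With $T_n^\circ=\mathbf 1\{|W|^2>q\}$, we therefore have the pointwise inequality
$$(T_n^\circ-T_n)\big(\Lambda(|W|)-\Lambda(\sqrt q)\big)\ge0.$$
By (4) and bounded convergence in $v$,
$$\operatorname{avg}_vE_n^{\nu,\tau}(T_n^\circ-T_n)=E\big[(T_n^\circ-T_n)\Lambda(|W|)\big]+o(1)\ge\Lambda(\sqrt q)\,E(T_n^\circ-T_n)+o(1).$$
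The right side has nonnegative lower limit, because $ET_n^\circ\to\alpha$. The power of $T_n^\circ$ tends to $p$ for each $v$. Hence the average power of $T_n$, and with it the infimum over $K$, has upper limit at most $p$. $\square$

## 5. Lindeberg's replacement and proof of (C)

**Lemma 2.** *Let $\xi_1,\dots,\xi_n$ be independent symmetric random vectors in $\mathbb R^d$ with $\sum_iE\xi_i\xi_i^\top=I$. Put $\beta=\sum_iE|\xi_i|^4$. Then*
$$\Big|Eh\Big(\big|\textstyle\sum_i\xi_i\big|^2\Big)-Eh(\chi_d^2)\Big|\le21\,d\,\beta\,[h].$$

*Proof.* Normalise so that $[h]=1$. Both arguments of $h$ are nonnegative with mean $d$, so the left side is at most $2d$. We may therefore assume $\beta\le1$.

Expand $h(|w|^2+|v|^2\pm2w\cdot v)$ about $|w|^2+|v|^2$. The odd terms cancel when the two signs are averaged. Then expand $h$ and $h''$ about $|w|^2$. This gives
$$\frac{h(|w+v|^2)+h(|w-v|^2)}2=h(|w|^2)+|v|^2h'(|w|^2)+2(w\cdot v)^2h''(|w|^2)+R,\tag{5}$$
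where
$$|R|\le\tfrac12|v|^4+2(w\cdot v)^2|v|^2+\tfrac23(w\cdot v)^4 .$$

Replace the $\xi_i$, one at a time, by independent centred Gaussian vectors $\zeta_i$ with the same covariances. The final sum is $N(0,I)$. At step $i$, let $w$ be the sum of the other $n-1$ current vectors. Variances and fourth cumulants add, and Gaussian fourth cumulants vanish. So for fixed $v$,
$$E(w\cdot v)^2\le|v|^2,\qquad E(w\cdot v)^4\le(3+\beta)|v|^4\le4|v|^4,$$
and hence $E|R|\le\frac{31}6|v|^4$.

Apply (5) with $v=\xi_i$ and with $v=\zeta_i$. By symmetry, the left side has expectation $Eh(|w+v|^2)$. The three explicit terms on the right have the same expectations in the two cases. Finally, $E|\zeta_i|^4\le3(E|\zeta_i|^2)^2\le3E|\xi_i|^4$. So step $i$ changes the expectation by at most $4\cdot\frac{31}6E|\xi_i|^4\le21E|\xi_i|^4$. Sum over $i$. $\square$

Taking $\xi_i=V^{-1/2}\psi(X_i)/\sqrt n$ gives, for either test,
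$$|Eh(Q^\circ)-Eh(\chi_d^2)|\le21\,d\,\kappa\,[h]/n.\tag{6}$$

**Proof of (C).** Put
$$U_i=V^{-1/2}s(X_i),\qquad A=\sum_iU_iU_i^\top,\qquad b_i=A^{-1/2}U_i.$$
The projection description of $Q$ shows that $Q=|\sum_ib_i|^2$. Multiplying the $U_i$ by independent uniform signs $e_i$ changes neither their joint law nor $A$. Hence $Q$ has the law of $|\sum_ie_ib_i|^2$. Condition on the $U_i$, and consider two cases.

- If $|A/n-I|\le\frac12$, then $\sum_ib_ib_i^\top=I$ and $|b_i|^2\le2|U_i|^2/n$. Lemma 2 applies to $\xi_i=e_ib_i$ with $\beta\le4n^{-2}\sum_i|U_i|^4$. This upper bound has expectation $4\kappa/n$.
- Otherwise, the conditional mean of $|\sum_ie_ib_i|^2$ is $\operatorname{rank}A\le d$, so the conditional error is at most $2d[h]$. This case has probability at most $4E|A/n-I|^2\le4\kappa/n$.

The total is $(84+8)\,d\kappa[h]/n$. $\square$

## 6. Proof of (D)

Now $F$ is Lipschitz and even. Let $J=(s,\phi,F)$, and put
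$$N(u)=\overline J(u)-EJ(X_1-u),\qquad\varepsilon=\sup_{u\in\mathbb T}|N(u)|.$$

**Step 1: fluctuations.** Morrey's inequality [14, §5.6.2] states that, for $p>d$ and Lipschitz $N$ on $\mathbb T$,
$$\sup|N|^p\le C\int_{\mathbb T}\big(|N|^p+|DN|^p\big).$$
For almost every $u$, both $N(u)$ and $DN(u)$ are averages of $n$ i.i.d. centred, uniformly bounded terms. Their $p$th moments are at most $Cn^{-p/2}$, by Hoeffding's inequality. Taking $p=4d$ and using Fubini's theorem and Jensen's inequality, we get
$$E\varepsilon^4\le Cn^{-2}.\tag{7}$$

**Step 2: bias.** Since $F$ and $g$ are even, so is $m(u)=EF(X_1-u)$. Expanding the product gives
$$2\{m(0)-m(u)\}=\int_{\mathbb T}\{F(x+u)-F(x)\}\{g(x+u)-g(x)\}\,dx=O(|u|^2).$$
Therefore
$$\eta+\sigma\le C(\varepsilon+|t|^2).\tag{8}$$

**Step 3: a bound for every sample.** Note that $\varepsilon$ and $|t|$ are bounded. We claim that
$$|Q-Q^\circ|\le Cn(\eta+\sigma)^2(\eta+|t|)\le Cn\big(\varepsilon^3+\varepsilon^2|t|+|t|^4\big).\tag{9}$$
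If $\eta\le\delta$, the first inequality follows from Lemma 1, because $\eta(\sigma+|t|)\le(\eta+\sigma)(\eta+|t|)$ and $\sigma+\eta|t|\le C(\eta+\sigma)$. If $\eta>\delta$, it follows from (2) and $Q^\circ\le Cn$. The second inequality follows from (8).

**Step 4: expectations.** By (7) and the Cauchy–Schwarz inequality,
$$nE(\varepsilon^3+\varepsilon^2|t|)\le C\{n^{-1/2}+(E|t|^2)^{1/2}\}\le C\,\frac{1+nE|t|^2}{\sqrt n}.$$
Moreover,
$$|h(Q)-h(Q^\circ)|\le\min\{2\|h\|,\ [h]\,|Q-Q^\circ|\},\qquad \min\{1,n|t|^4\}\le\sqrt n\,|t|^2.$$
Together with (9), these give
$$E|h(Q)-h(Q^\circ)|\le C(\|h\|+[h])\,\frac{1+nE|t|^2}{\sqrt n}.$$
Adding (6) proves (D) and completes the proof of the theorem. $\square$

Without the truncation, the same calculation covers unbounded $h$:
$$\Delta_h\le C[h]\Big\{\frac{1+nE|t|^2}{\sqrt n}+nE|t|^4\Big\}.$$

## 7. Comparison with the printed error bounds

Nothing in this section is needed for the proof above.

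**Theorem 3.2 of [1].** Both error bounds in [1] begin with the bound $\mathcal G$ of [5, Theorem 2.4], taken with parameters $r_j=6$ and $B_j=2^6$. It is a sum of nonnegative terms, one of which is
$$\frac{2^{18}h_4}{24\,n}\;E\Big(\sum_j|(V^{-1/2}\psi)_j|\Big)^4\ \sum_jEW_j^6,$$
where $h_4=\|h'\|+7\|h''\|+6\|h'''\|+\|h^{(4)}\|\ge[h]$. Since $EW_j^6\ge1$, we have $\mathcal G\ge10^4\,d\kappa[h]/n$. (We use $\mathcal G$ as defined. The numerical illustration in [1, Remark 1] lies below this lower bound.)

So (C) implies Theorem 3.2, even with all the other terms of that bound deleted.

**Theorem 4.4 of [1].** Let $S=\sum_i\psi(X_i)$ and $\gamma=V^{-1}$. Let $Q_0$, $S^*$ and $\hat\gamma$ be the values of $Q$, $\sum_iY_i$ and $\hat V^{-1}$ at $t=0$. With $\|\cdot\|_2$ the $L^2(P)$ norm, the printed inequality is
$$\Delta_h\le\mathcal G+\|h'\|\,\|\nabla Q(\mu^*)\|_2\|t\|_2+\frac{\|h'\|}n\sum_{j,k}\Big\{\|\hat\gamma_{jk}\|_2\|S_j^*S_k^*-S_jS_k\|_2+\|\hat\gamma_{jk}-\gamma_{jk}\|_2\|S_jS_k\|_2\Big\}.\tag{10}$$
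Here $\mu^*$ is the mean value point for which $Q-Q_0=\nabla Q(\mu^*)\cdot t$.

By (6), $\Delta_h\le\mathcal G+\|h'\|\,E|Q-Q^\circ|$. As in [1], inequality (10) now follows by applying Cauchy–Schwarz to each term of
$$Q-Q^\circ=\nabla Q(\mu^*)\cdot t+\frac1n\sum_{j,k}\big\{\hat\gamma_{jk}(S_j^*S_k^*-S_jS_k)+(\hat\gamma_{jk}-\gamma_{jk})S_jS_k\big\}.$$
This needs only the differentiability of $Q$ that the statement presupposes.

For the last two remarks, take $d=1$ and let $f=g$ be wrapped Cauchy with parameter $\rho\in(0,1)$. Then
$$\phi(x)=\frac{2\rho\sin x}{1+\rho^2-2\rho\cos x}=2\sum_{k\ge1}\rho^k\sin kx .$$

**Inequality (10) need not give a rate.** In this example,
$$S^*=\sum_i\sin X_i-\frac{\sum_i\cos X_i\ \sum_i\phi(X_i)}{\sum_i\phi'(X_i)}.$$
The function $\phi'$ has a simple zero $x_0\in(0,\pi/2)$, given by $\cos x_0=2\rho/(1+\rho^2)$. At the sample $(x_0,\dots,x_0)$, the denominator vanishes with nonzero gradient and the numerator is nonzero. Since $g>0$, it follows that $E|S^*|=\infty$ for every $n$.

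As $S$ is bounded, $\|(S^*)^2-S^2\|_2=\infty$. This contradicts [1, Lemma 4.2(iii)] and makes the right side of (10) infinite. Part (D) shows that the rate claimed in [1] holds nevertheless.

**Boundedness of $h$ in (D) cannot be dropped.** The analytic functions
$$m_s(u)=E\sin(X_1-u)=-\rho\sin u,\qquad m_\phi(u)=E\phi(X_1-u)=-2\sum_{k\ge1}\rho^{2k}\sin ku$$
are not proportional. So at some $u$, the number $c=m_s-m_s'm_\phi/m_\phi'$ is defined and nonzero.

Let $\hat\mu$ be the circular mean, rounded to a grid of mesh $n^{-1/2}$ and shifted by $u$ on the event $\mathcal A_n=\{|\theta_1-\theta_2|\le1/n\}$. This event has probability of order $1/n$, so $E|t|^2=O(1/n)$. Given $\mathcal A_n$, we have $\bar Y\to c$ in probability, so $Q$ is of order $n$. Hence $\liminf_n E[Q;\mathcal A_n]>0$. On the other hand, $\liminf_n E[Q;\mathcal A_n^c]\ge1$ by (A) and Fatou's lemma. For $h(x)=x$, therefore, $\Delta_h$ does not tend to $0$.

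## References

1. A. Anastasiou, C. Ley, S. Loizidou. Construction of optimal tests for symmetry on the torus and their quantitative error bounds. arXiv:2510.06055; to appear in *Bernoulli*.
2. C. Ley, T. Verdebout. Simple optimal tests for circular reflective symmetry about a specified median direction. *Statist. Sinica* 24 (2014).
3. J. Ameijeiras-Alonso, C. Ley, A. Pewsey, T. Verdebout. On optimal tests for circular reflective symmetry about an unknown central direction. *Statist. Papers* 62 (2021), 1651–1674.
4. C. Ley, S. Loizidou. Arctan-skewing: a new skewing scheme on the hypertorus. arXiv:2610.13310.
5. R. E. Gaunt, G. Reinert. The rate of convergence of some asymptotically chi-square distributed statistics by Stein's method. arXiv:1603.01889.
6. M. L. Eaton, B. Efron. Hotelling's $T^2$ test under symmetry conditions. *J. Amer. Statist. Assoc.* 65 (1970).
7. I. Pinelis. Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. *Ann. Statist.* 22 (1994).
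8. Y. Li, G. Pan, W. Zhou. When is Hotelling's $T^2$ asymptotically $F$-distributed? arXiv:2610.12903.
9. S.-H. Liu, Q.-M. Shao, H. Shi, J.-Y. Xu. Sharp moderate deviations and uniform Berry–Esseen bounds for Hotelling's $T^2$-statistic via Stein's method. arXiv:2611.08074.
10. Y. Fujikoshi. An asymptotic expansion for the distribution of Hotelling's $T^2$-statistic under nonnormality. *J. Multivariate Anal.* 61 (1997).
11. J. W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. *Math. Z.* 15 (1922).
12. J. Neyman. Optimal asymptotic tests of composite statistical hypotheses. In *Probability and Statistics: The Harald Cramér Volume*, Wiley, 1959.
13. E. L. Lehmann, J. P. Romano. *Testing Statistical Hypotheses*, 3rd ed., Springer, 2005.
14. L. C. Evans. *Partial Differential Equations*, 2nd ed., American Mathematical Society, 2010.
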